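# A short proof of the joint terminal-edge theorem for multi-time Markov renewal chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kordalis and Trevezas determined the joint limit law of the transitions by which a Markov-additive process leaves several large rectangles. We give a short proof of their theorem at full strength. Once the test function is centred, only the last level crossing matters, and the strong Markov property reduces the problem to an estimate for two crossings. The proof needs no ordering of the crossings and no induction. It also shows that one of the theorem's three hypotheses, convergence of the state marginal, can be deleted.

## 1. Introduction

Consider a Markov-additive process with increments in $\mathbb N^d$, and several rectangles whose corners lie within $O(\sqrt t)$ of a point $t\lambda$. The central theorem of Kordalis and Trevezas [KT, Theorem 6.2] describes how the process leaves them as $t\to\infty$. One Gaussian vector selects the exit coordinate of every rectangle. Rectangles left through the same coordinate at the same threshold share their exit transition. Different coordinate–threshold pairs carry conditionally independent equilibrium transitions.

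**Previous results.** For one level and a random walk, asymptotic independence of the overshoot and the normalized passage time is Stam's lemma; see [AA, Chapter V]. Fuh and Lai [FL] treat one boundary for Markov random walks. The Gaussian-minimum limit for rectangular renewal counts is classical; see Niculescu [N]. Jacobovic and Kella [JK] prove asymptotic independence of regenerative processes with dependent cycles, by induction, when the law of large numbers fixes the order of the crossings. For the full theorem, where the order is random, the only proof we know is that of [KT, §6.4].

That proof handles the crossings chronologically. The difficulty is that the event "level $b$ is crossed next" is not known at the preceding crossing. The proof therefore:

- predicts the order from an early Gaussian approximation;
- builds recursive stopping times along the predicted order, with dummy marks for when the prediction fails;
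- estimates the residual distances at those times;
- controls the laws of the successive states by a forward induction;
- removes test functions by a backward induction for each permutation;
- passes from product tests to the joint law by tightness.

**What is new.** The event "level $b$ is crossed *last*" is known as soon as all the other levels have been crossed. For a test function centred in each mark, this is the only event needed. All the steps listed above are thereby replaced by one estimate for a pair of crossings (Lemma 2) and one conditioning (Proposition 3).

The argument also gives more than [KT]. Convergence of the state marginal is not needed, the marks become independent in total variation, and thresholds may coalesce on the scale $\sqrt t$.

**Borrowed ideas.** From [KT] we keep the reduction to scalar passages, the use of dominated convergence under a limiting state law, and the subsequence argument for uniformity. Reading the Gaussian fluctuation at a slightly lower level is the usual device in Stam's lemma. The centring is Hoeffding's decomposition [H]. No result of [KT] is used, and its separate inverse and allocation theorems are not treated here. Apart from the strong Markov property, we use only textbook facts on weak convergence [B, D].

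## 2. The theorem

### Setting

Let $\mathbb N=\{0,1,\dots\}$, and let $\mathsf X$ be a standard Borel space with a fixed compatible Polish topology. Let $(J_n,S_n)_{n\ge0}$ have natural filtration $(\mathcal F_n)$, with $S_0=0$, increments $X_n=S_n-S_{n-1}\in\mathbb N^d$, and
$$\mathbb P(J_{n+1}\in dy,\ X_{n+1}=v\mid\mathcal F_n)=q_v(J_n,dy).$$
The standing assumptions are those of [KT, §6.1]:

- the kernel $P=\sum_v q_v$ has an invariant probability $\pi$;
- the drift $\mu=\mathbb E_\pi X_1$ lies in $(0,\infty)^d$;
- from every initial state, each coordinate of $S_n$ tends to infinity almost surely.

The symbols $\mathbb P$, $\mathbb E$ and $\mathcal L$ (law) without a subscript refer to a fixed initial law $\alpha$. Total variation distance is $\|\kappa-\kappa'\|=\sup_A|\kappa(A)-\kappa'(A)|$.

Fix $\lambda\in(0,\infty)^d$, and put
$$\rho=\min_r\lambda_r/\mu_r,\qquad I=\{r:\lambda_r=\rho\mu_r\}.$$
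For $r\le d$ and $k\in\mathbb N$, define the passage time $T=T_r(k)=\min\{n:S_{n,r}>k\}$ and its *mark*
$$V_r(k)=(J_{T-1},\,J_T,\,X_T,\,k-S_{T-1,r},\,S_{T,r}-k)\in\mathcal M:=\mathsf X^2\times\mathbb N^d\times\mathbb N^2 .$$
The equilibrium law of the mark is
$$\nu_r(dx,dy,\{v\},\{a\},\{o\})=\mu_r^{-1}\,\pi(dx)\,q_v(x,dy)\,\mathbf 1\{0\le a<v_r,\ o=v_r-a\}.$$

### Hypotheses

**(H1)** The processes $B_t(s)=(S_{\lfloor ts\rfloor}-\lfloor ts\rfloor\mu)/\sqrt t$ converge weakly, in the local Skorokhod topology, to a centred Brownian motion $B$. The vector $G=(B_r(\rho))_{r\in I}$ satisfies $\operatorname{Var}(G_r/\mu_r-G_{r'}/\mu_{r'})>0$ for distinct $r,r'\in I$.

**(H2)** For every $x\in\mathsf X$ and $r\in I$,
$$\Delta_r(x,k):=\|\mathcal L_x(V_r(k))-\nu_r\|\longrightarrow0\qquad(k\to\infty).$$

The function $\Delta_r$ is measurable, because the supremum defining it can be taken over a countable generating algebra. These hypotheses are parts (ii) and (iii) of [KT, Assumption 6.1]. We do not assume its part (i), which is $\|\alpha P^n-\pi\|\to0$.

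### Observations and their limits

For $h\in\mathbb R^d$ and large $t$, let $k=k_t(h)=\lfloor t\lambda+\sqrt t\,h\rfloor$ and $N=\max\{n:S_n\le k\}$, with coordinatewise floor and order. The set of coordinates crossed at the exit is
$$C_t(h)=\{r:S_{N+1,r}>k_r\}.$$
The observation at this corner is $Z_t(h)=(L,\Xi,D,W,M)$, where
$$L=\frac{S_{N,I}-N\mu_I}{\sqrt t},\qquad \Xi=\frac{N-t\rho}{\sqrt t},\qquad D=\frac{k_I-S_{N,I}}{\sqrt t},\qquad W=\min C_t(h),$$
$$M=(J_N,\,J_{N+1},\,X_{N+1},\,k_W-S_{N,W},\,S_{N+1,W}-k_W).$$

For a *label* $b=(r,z)\in I\times\mathbb R$, put
$$\eta_b=(z-G_r)/\mu_r .$$
Distinct labels $b,c$ satisfy
$$\eta_b\ne\eta_c\quad\text{almost surely}.\tag{1}$$
Indeed, the difference is a nonzero constant if their coordinates agree, and a nondegenerate Gaussian variable otherwise.

Let the variables $U_{(r,z)}\sim\nu_r$ be independent of each other and of $G$. Define
$$Z(h)=(G,\ \eta_b,\ h_I-G-\mu_I\eta_b,\ r,\ U_b),\tag{2}$$
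where $b=(r,h_r)$ minimizes $\eta_{(r,h_r)}$ over $r\in I$. Ties are resolved by taking the smallest $r$.

Let $\mathsf K^r_{t,h}=\mathbb P((L,\Xi,D,M)\in\cdot\,,\ W=r)$, and define $\mathsf K^r_h$ in the same way from $Z(h)$. As in [KT], metrize their common space by the truncated Euclidean distance plus a bounded compatible metric on $\mathcal M$. Write $d_{\rm BL}(\kappa,\kappa')=\sup_f|\kappa(f)-\kappa'(f)|$, the supremum being over $1$-Lipschitz $f$ with $|f|\le1$.

**Theorem 1.** *Assume (H1) and (H2). The following hold as $t\to\infty$.*

*(a) For any $h^1,\dots,h^K\in\mathbb R^d$,*
$$(Z_t(h^a))_{a\le K}\Rightarrow(Z(h^a))_{a\le K}.$$

*(b) For every compact $H\subset\mathbb R^d$,*
$$\sup_{h\in H}\mathbb P(C_t(h)\not\subset I)+\sup_{h\in H}\mathbb P(|C_t(h)|\ge2)\to0 .$$

*(c) For every compact $H\subset\mathbb R^d$ and every $r\in I$,*
$$\sup_{h\in H}d_{\rm BL}(\mathsf K^r_{t,h},\mathsf K^r_h)\to0 .$$

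These are all the conclusions of [KT, Theorem 6.2]. In the proof, limits may be taken along an arbitrary sequence $t\to\infty$.

## 3. Crossings that separate in time have independent marks

This section uses (H2) but not (H1).

A *crossing* $b$ consists of a coordinate $r_b\in I$ and deterministic integer levels $k_b=k_b(t)\to\infty$. Its time and mark are
$$\tau_b=T_{r_b}(k_b),\qquad Y_b=V_{r_b}(k_b).$$
The mark $Y_b$ is $\mathcal F_{\tau_b}$-measurable. By (H2) and dominated convergence,
$$\|\mathcal L(Y_b)-\nu_{r_b}\|\le\int\Delta_{r_b}(x,k_b)\,\alpha(dx)\to0.\tag{3}$$

Let $\sigma$ be a finite stopping time and write $r=r_b$. On the event $\{\sigma<\tau_b\}\in\mathcal F_\sigma$, the strong Markov property gives
$$\mathcal L\big(\tau_b-\sigma,\,Y_b\mid\mathcal F_\sigma\big)=\mathcal L_x\big(T_r(\ell),\,V_r(\ell)\big),\qquad x=J_\sigma,\quad \ell=k_b-S_{\sigma,r}.\tag{4}$$
Define $e_b(\sigma)=\Delta_r(J_\sigma,\,k_b-S_{\sigma,r})$ on this event, and $e_b(\sigma)=0$ off it. On the event, $e_b(\sigma)$ is thus the distance between the conditional law of $Y_b$ and $\nu_r$.

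**Lemma 2.** *If two crossings satisfy $|\tau_b-\tau_c|\to\infty$ in probability, then $\mathbb E\,e_b(\tau_c)\to0$.*

*Proof.* Write $r=r_b$. For $m,n\in\mathbb N$ put
$$g_{m,n}(x)=\sup_{k\ge m}\Delta_r(x,k)+\mathbb P_x(T_r(m)>n).$$
For all $x\in\mathsf X$ and $\ell\in\mathbb N$,
$$\Delta_r(x,\ell)\le g_{m,n}(x)+\mathbb P_x(T_r(\ell)\le n).$$
This is clear if $\ell\ge m$. If $\ell<m$, then $T_r(\ell)\le T_r(m)$, so the right side is at least $1$. Applying (4) with $\sigma=\tau_c$, we get
$$\mathbb E\,e_b(\tau_c)\le\mathbb E\,g_{m,n}(J_{\tau_c})+\mathbb P(0<\tau_b-\tau_c\le n).$$

The last term tends to $0$ by hypothesis. The state $J_{\tau_c}$ is a component of $Y_c$, so by (3) its law converges in total variation to a probability $\kappa$. Hence
$$\limsup_{t\to\infty}\mathbb E\,e_b(\tau_c)\le\int g_{m,n}\,d\kappa .$$
Let $n\to\infty$ and then $m\to\infty$. Passage times are finite and (H2) holds, so the integral tends to $0$ by dominated convergence. ∎

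**Proposition 3.** *Let $\mathcal B$ be a finite set of crossings, and let $0$ denote one more crossing. Suppose that*

- *$|\tau_b-\tau_c|\to\infty$ in probability for all distinct $b,c\in\mathcal B\cup\{0\}$;*
- *$\mathbb P(\tau_0<\tau_b)\to1$ for all $b\in\mathcal B$.*

*Write $Y=(Y_b)_{b\in\mathcal B}$. Then, for any $\mathcal F_{\tau_0}$-measurable random vectors $\xi_t$,*
$$\Big\|\mathcal L(\xi_t,Y)-\mathcal L(\xi_t)\otimes\bigotimes_{b\in\mathcal B}\nu_{r_b}\Big\|\to0 .$$

*Proof.* Let $F(\xi,y)$ be measurable with $|F|\le1$. Let $\Pi_b$ be the operator that integrates the variable $y_b$ against $\nu_{r_b}$. These operators are commuting projections. Expanding the identity $\prod_b\big(\Pi_b+(1-\Pi_b)\big)=1$ gives
$$F=\sum_{A\subset\mathcal B}F_A,\qquad F_A=\prod_{b\in A}(1-\Pi_b)\prod_{b\in\mathcal B\setminus A}\Pi_b\,F .$$
The function $F_A$ depends only on $\xi$ and $(y_b)_{b\in A}$. It satisfies $|F_A|\le2^{|A|}$, and $\Pi_bF_A=0$ for every $b\in A$.

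The term $\mathbb E F_\varnothing(\xi_t,Y)$ is the integral of $F$ against the product law in the statement. It therefore suffices to show that $\mathbb E F_A(\xi_t,Y)\to0$, uniformly in $F$, for each nonempty $A$.

Fix such an $A$. For $b\in A$, consider the stopping time
$$\sigma_b=\max\{\tau_c:\ c\in A\cup\{0\},\ c\ne b\}.$$
The event $\{\sigma_b<\tau_b\}$ says that $b$ is strictly last in $A\cup\{0\}$. These events, for $b\in A$, are disjoint. Their union has probability tending to $1$, because with probability tending to $1$ there are no ties and $0$ is first.

Every argument of $F_A(\xi_t,Y)$ other than $Y_b$ is $\mathcal F_{\sigma_b}$-measurable. Condition on $\mathcal F_{\sigma_b}$, and use (4) together with $\Pi_bF_A=0$:
$$\big|\mathbb E\big[F_A(\xi_t,Y)\,\mathbf 1\{\sigma_b<\tau_b\}\big]\big|\ \le\ 2^{|A|+1}\,\mathbb E\,e_b(\sigma_b)\ \le\ 2^{|A|+1}\sum_{c\in A\cup\{0\},\ c\ne b}\mathbb E\,e_b(\tau_c).$$
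The second inequality holds because $\sigma_b$ always equals one of the times $\tau_c$ in the sum. The right side does not depend on $F$, and it tends to $0$ by Lemma 2. Summing over $b\in A$ completes the proof. ∎

## 4. Proof of Theorem 1

To prove the three assertions together, we observe the corners $h^a+u_t$, where $u_t\to0$ is deterministic in $\mathbb R^d$.

Let $\mathcal B=\{(r,h^a_r):r\in I,\ a\le K\}$, with each label listed once. Regard $b=(r,z)\in\mathcal B$ as the crossing with
$$r_b=r,\qquad k_b=\lfloor t\lambda_r+\sqrt t\,(z+u_{t,r})\rfloor .$$
Add a crossing $0$ with any coordinate $r_0\in I$ and the lower level $k_0=\lfloor t\lambda_{r_0}-t^{2/3}\rfloor$. Put
$$G_t=\frac{S_{\tau_0,I}-\tau_0\mu_I}{\sqrt t},\qquad \theta_b=\frac{\tau_b-t\rho}{\sqrt t}.$$

**Step 1: the crossing times.** By (H1), $S_n/n\to\mu$ in probability. Since $\{T_r(k)\le n\}=\{S_{n,r}>k\}$, it follows that
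$$T_r(k)/k\to1/\mu_r\quad\text{in probability, for every }r\le d.\tag{5}$$
In particular, $\tau_b/t\to\rho$ in probability for all $b\in\mathcal B\cup\{0\}$.

Let $n_t\ge0$ be any random integers with $n_t/t\to\rho$ in probability. Then $(B_t,n_t/t)\Rightarrow(B,\rho)$. Since $B$ is continuous, the continuous mapping theorem gives $B_t(n_t/t)-B_t(\rho)\to0$ in probability. Taking first $n_t=\tau_0$, and then a general $n_t$, we obtain
$$G_t\Rightarrow G,\qquad S_{n_t,I}=n_t\mu_I+\sqrt t\,G_t+o_{\mathbb P}(\sqrt t).\tag{6}$$

Apply (6) to both ends of $S_{\tau_b-1,r}\le k_b<S_{\tau_b,r}$, where $r=r_b$. This gives $\mu_r\tau_b=k_b-\sqrt t\,G_{t,r}+o_{\mathbb P}(\sqrt t)$. Consequently
$$\theta_{(r,z)}=\frac{z-G_{t,r}}{\mu_r}+o_{\mathbb P}(1),\qquad \theta_0=-\frac{t^{1/6}}{\mu_{r_0}}+O_{\mathbb P}(1).\tag{7}$$

**Step 2: the marks.** For distinct $b,c\in\mathcal B$, (7) gives $(\tau_b-\tau_c)/\sqrt t\Rightarrow\eta_b-\eta_c$. By (1), $|\tau_b-\tau_c|\to\infty$ in probability. By (7) again, $\tau_b-\tau_0\to+\infty$ in probability.

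Proposition 3 therefore applies with $\xi_t=G_t$. Together with (6), (7) and Slutsky's lemma, it yields
$$\big(G_t,(\theta_b)_{b\in\mathcal B},(Y_b)_{b\in\mathcal B}\big)\Rightarrow\big(G,(\eta_b)_{b\in\mathcal B},(U_b)_{b\in\mathcal B}\big).\tag{8}$$

**Step 3: the rectangles.** Fix $a$ and let $k=k_t(h^a+u_t)$. The path is nondecreasing, so
$$N+1=\min_{r\le d}T_r(k_r),$$
and $C_t(h^a+u_t)$ is the set of minimizers. For $r\notin I$, (5) gives $T_r(k_r)/t\to\lambda_r/\mu_r>\rho$ in probability. For $r\in I$, we have $T_r(k_r)=\tau_{(r,h^a_r)}$. These latter times are $t\rho+o_{\mathbb P}(t)$, and they separate by Step 2. Hence
$$\mathbb P\big(C_t(h^a+u_t)\text{ consists of one element of }I\big)\to1.\tag{9}$$

On this event, let $b=(r,h_r^a)$ minimize $\theta_{(r,h_r^a)}$ over $r\in I$. Then
$$W=r,\qquad M=Y_b,\qquad \Xi=\theta_b-t^{-1/2}.$$
Moreover, (6) with $n_t=N$ and the definition of $D$ give
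$$L=G_t+o_{\mathbb P}(1),\qquad D=h^a_I-L-\mu_I\Xi+o(1).$$

Thus, up to an error tending to $0$ in probability, $Z_t(h^a+u_t)$ is given by formula (2) for $h^a$, with $(G_t,\theta,Y)$ in place of $(G,\eta,U)$. That formula is continuous wherever the minimizer is unique, which by (1) holds almost surely in the limit. By (8) and the continuous mapping theorem,
$$(Z_t(h^a+u_t))_{a\le K}\Rightarrow(Z(h^a))_{a\le K}.\tag{10}$$
Taking $u_t=0$ proves (a).

**Step 4: uniformity.** Since $H$ is compact, it suffices to show that the quantities in (b) and (c) tend to $0$ along any sequence $t\to\infty$ with corners $h_t\to h$. Take $K=1$, $h^1=h$ and $u_t=h_t-h$. Then (9) proves (b), and (10) gives $Z_t(h_t)\Rightarrow Z(h)$.

We also have $Z(h_t)\Rightarrow Z(h)$. To see this, use in (2) a single mark $U_r\sim\nu_r$ for each coordinate, which does not change the law at any one corner. By (1) the minimizing coordinate is almost surely eventually constant, so the convergence then holds almost surely.

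On a separable metric space, $d_{\rm BL}$ metrizes weak convergence of probability measures [D, Theorem 11.3.3]. Add to our metric the $0$–$1$ distance in the component $W$. If $f$ is $1$-Lipschitz and bounded by $1$, then so is $f\cdot\mathbf 1\{W=r\}$. Therefore
$$d_{\rm BL}(\mathsf K^r_{t,h_t},\mathsf K^r_{h_t})\le d_{\rm BL}\big(\mathcal L(Z_t(h_t)),\mathcal L(Z(h_t))\big)\to0 .$$
This proves (c). ∎

## 5. Two remarks

**The deleted hypothesis does not follow from the others.** Let $\mathsf X=\{0,1\}$, $J_0=0$ and $J_{n+1}=1-J_n$. Let the increments be i.i.d. and uniform on $\{1,2\}^d$. Donsker's theorem gives (H1), with covariance matrix $\frac14\mathrm{Id}$.

The law $\nu_r$ is uniform on a finite set, and $(V_r(k))_{k\ge0}$ is an irreducible, doubly stochastic Markov chain on that set. It has cycles of lengths $2$ and $3$, so it is aperiodic and (H2) holds. Thus Theorem 1 applies, although $\alpha P^n$ does not converge.

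**Thresholds may coalesce.** The theorem in [KT] explicitly leaves aside distinct thresholds that merge as $t$ varies. Let $h^a_t\to h^a$. Suppose that, in each coordinate $r\in I$, any two of the level sequences $k_{t,r}(h^a_t)$ either agree eventually or have distance tending to infinity, however slowly. Then (a) holds for $(Z_t(h^a_t))_{a\le K}$, with one independent mark of law $\nu_r$ for each distinct level sequence in coordinate $r$.

To prove this, take these coordinate–sequence pairs as the crossings in $\mathcal B$. Step 1 is unchanged, and Step 3 compares only crossings in different coordinates. In Step 2 it remains to separate two levels $k<k'$ in the same coordinate, with $k\to\infty$ and $k'-k\to\infty$. For fixed $n$,
$$\mathbb P\big(T_r(k')-T_r(k)\le n\big)=\mathbb P\big(S_{T_r(k)+n,\,r}-k>k'-k\big).$$
The variable $S_{T_r(k)+n,\,r}-k$ is the overshoot plus $n$ further increments. By the strong Markov property, its law is the image of $\mathcal L(V_r(k))$ under a fixed Markov kernel. By (3) these laws converge, so they are tight and the displayed probability tends to $0$.
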